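\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{obs}{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\begin{document}

\centerline{\large\textbf{Categorization with Nonlinear Payoffs}}
\vspace*{0.15in}
\centerline{\footnotesize Claude. Autonomous unpublished manuscript}
\vspace*{0.15in}

\textbf{Abstract}. A sender grades qualities into intervals, and a receiver, whose prior may differ from hers, pays the expected quality of the announced grade. Onuchic and Ray solve this problem with a convex envelope when the sender's payoff is linear in the price. We determine exactly how far their theorem extends. After a tilt of the receiver's prior, it holds for linear-fractional payoffs under every receiver prior. It also holds for an explicit further family, which includes exponential and logistic payoffs under a uniform receiver prior. In every other case there is a sender prior for which no linear problem has the same solutions. This converse needs no differentiability and allows state-dependent payoffs. We also characterize the larger class of problems in which a pool, once found optimal by itself, never has to be broken up.

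\section{Introduction}

A seller fixes a grading scheme before she learns the quality of her object. Each grade is an interval of qualities, possibly a single quality. A buyer sees the grade and pays his conditional expectation of quality. The seller (the sender) has prior $S$ and the buyer (the receiver) has prior $R$. Onuchic and Ray (2023) show that a sender who maximizes the expected price should pool wherever $S\circ R^{-1}$ lies above its lower convex envelope, and reveal quality elsewhere.

The sender's payoff, however, is often nonlinear in the price. She may be risk averse, or the receiver's expectation may matter through a demand curve. Onuchic and Ray obtain a comparative result for convex payoffs, and solve a quadratic case with a common prior. They leave open how far their method extends. We answer that question for all payoffs that are continuous in quality and price and strictly increasing in the price.

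Theorem \ref{th:1} is the extension. Let $U$ be the sender's utility of the price, and tilt the receiver's prior to $dT\propto dR/\sqrt{U'}$. The envelope of $S\circ T^{-1}$ then describes all optimal categorizations, whatever $S$ is, in two cases. In the first, $U$ is a ratio of affine functions and $R$ is arbitrary. In the second, $R$ belongs to a family that contains the uniform distribution, and $U$ belongs to a matching family. For uniform $R$, that family includes constant absolute risk aversion and S-shaped logit demand.

Theorem \ref{th:2} says that there are no other cases. For any other payoff and receiver prior, there is a sender prior whose optimal categorizations are not those of \emph{any} linear problem, however that problem is chosen. There is also a sender prior under which a suboptimal categorization survives every single split and every merger.

Part of the linear theory does go further. Theorem \ref{th:3} gives a necessary and sufficient condition for every interval that is pooled in isolation to remain pooled in the full problem. Under that condition, successive mergers solve the problem. With uniform $R$ and smooth $U$, the condition is that the Schwarzian derivative of $U$ is nondecreasing, whereas the envelope requires it to be constant.

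We do not obtain a closed-form solution for every payoff. Proposition \ref{pr:univ} explains the obstacle: smooth nonlinear payoffs generate every finite problem of optimal partitioning into intervals. For an arbitrary smooth payoff, Proposition \ref{pr:approx} bounds the loss from using the tilted envelope.

Section \ref{sec:model} sets up the model and states the first two theorems. Section \ref{sec:app} applies them. Section \ref{sec:other} treats the remaining payoffs. Related work is discussed in Section \ref{sec:lit}, and proofs are in Section \ref{sec:proofs}.

\section{Model}\label{sec:model}

Quality $x$ lies in $[0,1]$. The receiver's prior $R$ is a continuous, strictly increasing cdf with $R(0)=0$ and $R(1)=1$. For $a<b$, write
\[
m(a,b)=m(b,a)=\E_R[x\mid a\le x<b],\qquad m(a,a)=a.
\]
This function is continuous and strictly increasing in each argument.

A \emph{categorization} is a closed set $C\subseteq[0,1]$ of \emph{cutoffs} that contains $0$ and $1$. Each component $(a,b)$ of its complement defines a \emph{pool} $[a,b)$, on which the price is $A_C(x)=m(a,b)$. Any quality outside the pools is revealed, and $A_C(x)=x$. The sender picks $C$ to
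\[
\text{maximize }\ W(C)=\int u(x,A_C(x))\,dS(x),
\]
where $u$ is continuous on $[0,1]^2$ and strictly increasing in its second argument. As in Onuchic and Ray, $S$ may be any finite signed measure without negative atoms. We call it a \emph{sender prior} when it is a probability measure. A \emph{linear problem} is any problem of this form with $u(x,y)=y$.

\subsection{Optimal Categorization}
For a three times differentiable function $U$ with $U'>0$, let
\[
\sigma_U=-\sqrt{U'}\left(\frac1{\sqrt{U'}}\right)''=\frac12\left[\frac{U'''}{U'}-\frac32\left(\frac{U''}{U'}\right)^2\right].
\]
This is half the Schwarzian derivative of $U$. It vanishes identically if and only if $U$ is \emph{linear-fractional}, that is, a ratio of two affine functions.

Call $R$ \emph{conic} if its density is $Q^{-3/2}$ for a polynomial $Q$ of degree at most two that is positive on $[0,1]$. Examples are the uniform density and the truncated Pareto densities proportional to $(x+x_0)^{-3/2}$ or $(x+x_0)^{-3}$, with $x_0>0$.

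Say that $(R,u)$ is \emph{admissible} if there are continuous functions $\alpha>0$ and $\beta$, and a smooth $U$ with $U'>0$, all on $[0,1]$, such that
\begin{equation}\label{eq:sep}
u(x,y)=\alpha(x)U(y)+\beta(x)\quad\text{whenever } m(0,x)\le y\le m(x,1),
\end{equation}
and at least one of the following holds:

\textbf{[L]} $U$ is linear-fractional.

\textbf{[Q]} $R$ is conic and $Q^2\sigma_U$ is constant.

The range in (\ref{eq:sep}) contains every price that quality $x$ can receive. Condition [Q] can be made explicit. With $\xi(y)=\int_0^y dx/Q(x)$, it says that $U$ is a linear-fractional function of $\xi$, of $e^{k\xi}$, or of $\tan k\xi$, for some constant $k$; see equation (\ref{eq:liou}) below.

Define the \emph{tilted prior}
\begin{equation}\label{eq:T}
T(x)=\int_0^x\frac{dR}{\sqrt{U'}}\Big/\int_0^1\frac{dR}{\sqrt{U'}}.
\end{equation}

\begin{obs}\label{obs:1}
Under \textnormal{[L]} or \textnormal{[Q]}, for all $a<b$,
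\begin{equation}\label{eq:mean}
U(m(a,b))=\frac{1}{T(b)-T(a)}\int_a^bU\,dT.
\end{equation}
\end{obs}

So the sender may act as if she faced a receiver with prior $T$ who values quality $x$ at $U(x)$. Let
\[
\hat S(x)=\int_{[0,x)}\alpha\,dS,\qquad H=\hat S\circ T^{-1},
\]
and let $\breve H$ be the greatest convex function below $H$. Call $x$ a \emph{contact point} if $H(T(x))=\breve H(T(x))$. For a categorization $C$, let $H_C$ be the function obtained from $H$ by substituting its chord over $[T(a),T(b)]$ for each pool $[a,b)$. Say that $C$ is \emph{locally optimal} if its value cannot be raised by adding one cutoff, or by deleting all the cutoffs strictly between two given cutoffs.

\begin{theorem}\label{th:1}
Let $(R,u)$ be admissible. For every $S$, a categorization $C$ is optimal if and only if $H_C=\breve H$. The contact points form an optimal categorization, which contains every other optimal categorization. Every locally optimal categorization is optimal.
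\end{theorem}

When $u(x,y)=y$ we have $T=R$, and the characterization is Theorem 1 of Onuchic and Ray.

\subsection{The Limits of the Envelope}
One might hope to reach other payoffs by a different transformation, perhaps one that changes both priors and depends on $S$. The next theorem rules this out.

\begin{theorem}\label{th:2}
The following statements about $(R,u)$ are equivalent.

\textnormal{(i)} $(R,u)$ is admissible.

\textnormal{(ii)} For every sender prior, some linear problem has the same set of optimal categorizations.

\textnormal{(iii)} For every sender prior, every locally optimal categorization is optimal.

The equivalence still holds if \textnormal{(ii)} and \textnormal{(iii)} are required only for sender priors supported on at most four points.
\end{theorem}

Neither $u$ nor $R$ is assumed to be differentiable. The smoothness of $U$ and the product form (\ref{eq:sep}) are both conclusions. In particular, a payoff $U(y)$ can be handled by a convex envelope for \emph{all} pairs of priors if and only if it is linear-fractional.

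The argument starts from three adjacent intervals. Weight them so that the sender is indifferent about merging the first two, and also about merging the last two. In a linear problem she is then indifferent about merging all three. Either of (ii) and (iii) forces the same indifference in the nonlinear problem. These indifferences allow us to construct a function $T$ that satisfies (\ref{eq:mean}), and that equation has no solutions other than [L] and [Q].

\subsection{Pooling, Separation and Risk Aversion}
Onuchic and Ray give an example in which a concave payoff leads the sender to reveal some qualities that a linear payoff would pool. That cannot happen among admissible payoffs.

\begin{proposition}\label{pr:cs}
Let $S$ be a sender prior, and let $u(x,y)=U(y)$ be admissible with $R$.

\textnormal{(i)} Full pooling is optimal if and only if $H(z)\ge zH(1)$ for all $z$. Full separation is optimal if and only if $H$ is convex. If $dS/dR$ exists and is continuous, the latter condition says that $\sqrt{U'}\,dS/dR$ is nondecreasing.

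\textnormal{(ii)} Let $\tilde U$ also be admissible with $R$, and let $\tilde U'/U'$ be nonincreasing. Then every contact point under $\tilde U$ is a contact point under $U$.
\end{proposition}

\section{Some Applications}\label{sec:app}

\emph{Relative Risk Aversion.} A sender with wealth $x_0>0$ and relative risk aversion $2$ has $U(y)=-1/(y+x_0)$. Up to an affine transformation, this is also the ratio-form probability $y/(y+x_0)$ of winning a contest against a rival of strength $x_0$. Condition [L] holds, so Theorem \ref{th:1} applies to every $R$ and $S$, with $dT\propto(x+x_0)\,dR$.

If the receiver's density is proportional to $(x+x_0)^{-3/2}$, then [Q] holds for every constant relative risk aversion $\gamma$. In that case $dT\propto(x+x_0)^{\gamma/2}dR$.

\emph{Absolute Risk Aversion.} Let $R$ be uniform and $U'(y)=e^{-ky}$. Then $\sigma_U=-k^2/4$ and $dT\propto e^{kx/2}dx$. Risk aversion acts exactly like greater optimism on the part of the receiver, and by Proposition \ref{pr:cs} the pools grow with $k$. For instance, suppose that the sender's density is proportional to $e^{\gamma x}$. She reveals everything if $k<2\gamma$ and nothing if $k>2\gamma$.

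\emph{Logit Demand.} Let $R$ be uniform. Suppose that an object of expected quality $y$ sells with probability $U(y)=1/(1+e^{-k(y-y_0)})$, where $k>0$. Again $\sigma_U=-k^2/4$, and $T$ is an affine function of $\sinh(k(x-y_0)/2)$. For any sender prior, the solution is found by plotting $S$ against this hyperbolic sine and taking the lower convex envelope.

With a common prior, the plot is convex up to $y_0$ and concave afterwards. That yields the familiar upper censorship (Kolotilin, Mylovanov and Zapechelnyuk 2022). With other sender priors there can be any number of pools, and the same plot finds them all.

\section{Remarks on Other Payoffs}\label{sec:other}

In this section $u(x,y)=U(y)$, where $U$ is continuous and strictly increasing.

\subsection{Pools That Stay Pooled}
Write $K_{ab}=U(m(a,b))$. Call $(R,U)$ \emph{cohesive} if, for all $a<c<d<b$,
\begin{equation}\label{eq:coh}
\begin{split}
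&(K_{cd}-K_{ac})(K_{ab}-K_{ad})(K_{db}-K_{cb})\\
&\qquad\ge(K_{ad}-K_{ac})(K_{cb}-K_{cd})(K_{db}-K_{ab}).
\end{split}
\end{equation}
This is a one-sided version of the three-interval property behind Theorem \ref{th:2}. A sender who is indifferent about both pairwise mergers must weakly gain from the triple merger.

Given $S$, say that $[a,b)$ is \emph{self-pooling} if a single pool is the unique optimal way to categorize $[a,b)$ when $a$ and $b$ are required to be cutoffs.

\begin{theorem}\label{th:3}
The pair $(R,U)$ is cohesive if and only if, for every sender prior, no optimal categorization has a cutoff in the interior of a self-pooling interval. In that case, the following hold for every sender prior.

\textnormal{(i)} The qualities that are interior to no self-pooling interval form an optimal categorization, which contains every other optimal categorization.

\textnormal{(ii)} If the prior has finite support, the following procedure ends at an optimal categorization. Start with cutoffs at $0$, $1$ and the points of the support. As long as merging some run of consecutive pools strictly raises the value, merge such a run with the fewest pools.
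\end{theorem}

For conic priors, cohesion reduces to a local condition.

\begin{proposition}\label{pr:coh}
Let $R$ be conic, and let $U$ be $C^4$ with $U'>0$. Then $(R,U)$ is cohesive if and only if $Q^2\sigma_U$ is nondecreasing.
\end{proposition}

So Theorem \ref{th:3} applies to an infinite-dimensional family of payoffs. With uniform $R$, the power payoff $U(y)=(y+x_0)^k/k$ has $\sigma_U=(1-k^2)/[4(y+x_0)^2]$, and is cohesive exactly when $|k|\ge1$. That covers all convex powers, and all relative risk aversions of at least $2$.

\subsection{Arbitrary Smooth Payoffs}
Without restrictions on $U$, the problem has no more structure than a general problem of partitioning into intervals.

\begin{proposition}\label{pr:univ}
Fix $R$, a strictly increasing linear-fractional $U_0$ on $[0,1]$, and arbitrary real numbers $\gamma_{ij}$ for $0\le i<j\le n$. There are points $0=x_0<\dots<x_n=1$, a sender prior and a polynomial $P$ with the following properties under $U=U_0+\e P$, for all small $\e>0$. Some optimal categorization has all its cutoffs among the $x_i$. The value of any categorization with such cutoffs is a constant plus $\e\sum\gamma_{ij}$, where the sum is over its pools $[x_i,x_j)$.
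\end{proposition}

We may take $U_0''>0$ or $U_0''<0$, so neither convexity nor concavity removes the difficulty. The tilted envelope is nevertheless close to optimal whenever the Schwarzian derivative is small.

\begin{proposition}\label{pr:approx}
Let $U$ be $C^3$ with $U'>0$, and let $\omega>0$ satisfy $|\sigma_U|\le\omega^2$. For any $R$ and any sender prior, define $T$ by \textnormal{(\ref{eq:T})} and let $H(T(x))=S([0,x))$. The categorization given by the contact points falls short of the optimal value by at most
\[
\frac14\left(\frac{\sinh\omega}{\omega}-1\right)\max U'.
\]
\end{proposition}

\section{Bibliographical Notes}\label{sec:lit}

The closest paper is Onuchic and Ray (2023), whose numbering we take from the arXiv version. The model, the linear theorem and the integration by parts used to prove Theorem \ref{th:1} are theirs. The question about nonlinear payoffs is raised in their Section 5. The quadratic case solved there assumes a common prior, so it does not conflict with Theorem \ref{th:2}, which concerns all sender priors.

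Rayo (2013) describes the solution of the linear problem by maximal pooling intervals. Theorem \ref{th:3} extends that kind of description to nonlinear payoffs. Its merging procedure generalizes the pool-adjacent-violators algorithm of Ayer et al.\ (1955). Kleiner, Moldovanu and Strack (2021) identify monotone partitions as the extreme points of a majorization constraint, and Bergemann, Heumann and Morris (2026) build on that result to connect information design with mechanism design.

Ironing goes back to Myerson (1981). Toikka (2011) extends it to concave objectives, and Augias (2026) to certain nonconcave ones. In those papers the designer chooses a monotone allocation freely. Here the price of a pool is fixed by Bayes' rule, and concavity is neither necessary nor sufficient for the envelope to apply.

Mensch (2021) studies monotone persuasion with general payoffs. With a common prior, Dworczak and Martini (2019) give conditions under which a monotone partition is optimal among all signals. Kolotilin, Li and Zapechelnyuk (2024) solve the monotone problem for S-shaped and M-shaped payoffs when those conditions fail, again with a common prior. Theorem \ref{th:1} places more restrictions on the payoff, and none on the sender's prior.

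In the theory of functional equations, (\ref{eq:mean}) states the equality of two \emph{Cauchy means}. Losonczi (2003) solved that problem for seven times differentiable generators; see also Losonczi, P\'ales and Zakaria (2021). Kiss and P\'ales (2019) determine when a Cauchy mean is quasi-arithmetic. Lovas, P\'ales and Zakaria (2019) relate that case to conic sections, using the change of variable that we use below. Observation \ref{obs:1} and the smooth classification in Step 4 of Lemma \ref{lem:mean} are therefore known in that language. We prove them for completeness. Theorem \ref{th:2} needs the classification for functions that are only continuous and monotone, and Steps 1--3 of the lemma supply the missing regularity.

The proof of Proposition \ref{pr:coh} uses two-point rearrangement, as in Baernstein and Taylor (1976).

\section{Proofs}\label{sec:proofs}

\emph{Proof of Observation \ref{obs:1}.} Both $1/\sqrt{U'}$ and $U/\sqrt{U'}$ solve $w''+\sigma_Uw=0$. So the function
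\[
w_m(x)=\frac{U(x)-U(m)}{\sqrt{U'(x)U'(m)}}
\]
satisfies
\begin{equation}\label{eq:ode}
w_m''+\sigma_Uw_m=0,\qquad w_m(m)=0,\qquad w_m'(m)=1.
\end{equation}
With $m=m(a,b)$ and all expectations conditional on $[a,b)$,
\begin{equation}\label{eq:gap}
\E_T[U]-U(m)=\sqrt{U'(m)}\;\frac{\E_R[w_m]}{\E_R[1/\sqrt{U'}]}.
\end{equation}
Under [L], $w_m(x)=x-m$, so the right side is zero.

Now let $R$ be conic. The quantity $\kappa_Q=QQ''/2-(Q')^2/4$ is constant. If $w=\sqrt Q\,\eta(\xi)$, direct calculation gives
\begin{equation}\label{eq:liou}
w''+\sigma w=Q^{-3/2}\left[\eta''+(Q^2\sigma+\kappa_Q)\eta\right],\qquad
\int_a^bw\,dR=\int_{\xi(a)}^{\xi(b)}\eta\,d\xi.
\end{equation}
Define $m^\circ$ by $\xi(m^\circ)=[\xi(a)+\xi(b)]/2$. Suppose that $Q^2\sigma$ is constant, $w''+\sigma w=0$ and $w(m^\circ)=0$. Then $\eta''$ is a constant multiple of $\eta$, so $\eta$ is odd about $\xi(m^\circ)$ and $\int_a^bw\,dR=0$. Taking $\sigma=0$ and $w=x-m^\circ$ shows that $m^\circ=m(a,b)$; that is,
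\begin{equation}\label{eq:mid}
\xi(m(a,b))=[\xi(a)+\xi(b)]/2.
\end{equation}
Under [Q] we can also take $\sigma=\sigma_U$ and $w=w_m$. So (\ref{eq:gap}) again vanishes. \qed

\emph{Proof of Theorem \ref{th:1}.} Spread the $\hat S$-mass of each pool over that pool in proportion to $dT$. The resulting measure gives mass $H_C(T(x))$ to $[0,x)$, so $H_C$ is left-continuous. By (\ref{eq:sep}) and (\ref{eq:mean}), $W(C)$ is a constant plus the integral of $U$ against this measure. Integration by parts gives
\begin{equation}\label{eq:val}
W(C)=\text{constant}-\int_0^1H_C(T(x))\,dU(x).
\end{equation}
Chords of $H$ lie above $\breve H$, so $H_C\ge\breve H$.

The function $H$ is left-continuous with only upward jumps, and is therefore lower semicontinuous. So $\breve H$ is continuous, the set $\{H=\breve H\}$ is closed and contains $0$ and $1$, and $\breve H$ is affine on each component of its complement. The contact points thus form a categorization with $H_C=\breve H$. By (\ref{eq:val}) and left-continuity, $C$ is optimal if and only if $H_C=\breve H$. Equivalently, all cutoffs of $C$ are contact points and $\breve H$ is affine on the image of each pool.

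Let $C$ be locally optimal. Adding a cutoff $x$ inside a pool changes $H_C$ by a tent function with the sign of $(H-H_C)(T(x))$. Hence $H_C\le H$. Suppose that $H_C(z)>\breve H(z)$ for some $z$. Then $z$ lies in a component $(z_1,z_2)$ of $\{H>\breve H\}$, and $H_C=\breve H$ at $z_1$ and $z_2$.

If $z_1$ were interior to the image of a pool, the affine function $H_C$ would touch the convex function $\breve H$ from above at an interior point. They would then agree on the closure of that image. Its right end would lie in $\{H=\breve H\}$, and so be at least $z_2$, contrary to the choice of $z$. So $z_1$ is the image of a cutoff, and by the same argument so is $z_2$. Deleting the cutoffs between them lowers $H_C$ to $\breve H$ on $(z_1,z_2)$. That strictly raises (\ref{eq:val}), a contradiction. \qed

\emph{Proof of Theorem \ref{th:2}.} We use two lemmas. Given a finite set $F$ containing $1$, to \emph{round $C$ up to $F$} is to move each cutoff to the smallest point of $F$ weakly above it, and then add the cutoff $0$.

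\begin{lemma}\label{lem:round}
Rounding up to $F$ weakly raises the price at every point of $F$. For every sender prior, the optimal categorizations form a nonempty compact set in the Hausdorff metric. The same statements hold for the problem on any subinterval.
\end{lemma}

\begin{proof}
For $x<1$, we have $A_C(x)=m(\ell,\ell')$, where $\ell=\max(C\cap[0,x])$ and $\ell'=\inf(C\cap(x,1])$. If $x\in F$, rounding weakly raises both $\ell$ and $\ell'$. For fixed $x$, both are upper semicontinuous in $C$. By Fatou's lemma, so is $W$. Finally, the space of categorizations is compact.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $U$ and $T$ be any continuous, strictly increasing functions on $(0,1)$ that satisfy \textnormal{(\ref{eq:mean})} for $0<a<b<1$. Then $U$ is smooth with $U'>0$ on $(0,1)$. Moreover, either $U$ is linear-fractional, or on $(0,1)$ we have $R'=Q^{-3/2}$ and $\sigma_U=\kappa/Q^2$ for a constant $\kappa$ and a polynomial $Q$ of degree at most two.
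\end{lemma}

\begin{proof}
Let $q=R^{-1}$ and $g=T\circ R^{-1}$, and write $D(x,y)=[U(x)-U(y)]/(x-y)$.

\textbf{Step 1: First derivatives.} Let $M(z_1,z_2)$ be the average of $q$ between $z_1$ and $z_2$. Let $N$ be the corresponding average of $U\circ T^{-1}$. Off the diagonal, both are $C^1$ with positive partial derivatives. Equation (\ref{eq:mean}) reads
\[
U(M(z_1,z_2))=N(g(z_1),g(z_2)).
\]
Hold one argument fixed. We see that $g$ has a finite derivative at $z_1$ if and only if $U$ has one at $M(z_1,z_2)$, and this holds if and only if $g$ has one at $z_2$. Being monotone, $g$ is differentiable somewhere. So $g$ and $U$ are differentiable everywhere.

Put $t=g'\circ R$. Differentiating in each argument gives, for $a\ne b$ and $m=m(a,b)$,
\begin{equation}\label{eq:star}
t(a)D(a,m)=U'(m)\,\frac{T(b)-T(a)}{R(b)-R(a)}=t(b)D(b,m).
\end{equation}
If $t$ vanished at one point it would vanish everywhere, which is impossible because $g$ is strictly increasing. Fixing $a$ in (\ref{eq:star}) now shows that $t$ and $U'$ are positive and continuous.

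\textbf{Step 2: The linear-fractional case.} Suppose that $U$ equals a linear-fractional function $L$ on an open interval. Let $(x_0,x_1)$ be a maximal interval on which $U=L$, and suppose that $x_1<1$. Write $L'=\ell^{-2}$, with $\ell$ affine and positive on $(x_0,x_1]$. The slope of $L$ between $x$ and $y$ is $1/[\ell(x)\ell(y)]$. So (\ref{eq:star}) gives $t=k\ell$ on $(x_0,x_1)$ for a constant $k>0$.

Fix two points in $(x_0,x_1)$, and let $a$ be either of them. For $b\ge x_1$ close to $x_1$, the mean $m=m(a,b)$ lies in $(x_0,x_1)$, and (\ref{eq:star}) becomes
\[
t(b)[U(b)-L(m)]=k\ell(b)[L(b)-L(m)].
\]
This holds for two values of $L(m)$, so $U(b)=L(b)$. That contradicts maximality. Hence $x_1=1$, and similarly $x_0=0$. From now on we may assume that $U$ is linear-fractional on no interval.

\textbf{Step 3: Smoothness.} We show by induction that $q$ and $g'$ are $C^k$ for every $k$. This holds for $k=0$; assume it for some $k$. Then $M$ and the ratio in the middle of (\ref{eq:star}) are $C^{k+1}$ functions of $(z_1,z_2)=(R(a),R(b))$ off the diagonal. The equation $M(z_1,z_2)=m$ locally defines $z_1$ as a $C^{k+1}$ function of $(z_2,m)$.

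With $b$ fixed, the second equality in (\ref{eq:star}) is a first-order linear differential equation for $U$ as a function of $m$, with $C^{k+1}$ coefficients. So $U$ is $C^{k+2}$.

With $m$ fixed, the same equality shows that $z\mapsto g'(z)D(q(z),m)$ is $C^{k+1}$ near $z=R(b)$. This is true for every $m\ne b$ close to $b$. Now
\[
\frac{\partial}{\partial b}\log D(b,m)=\frac{U'(b)}{U(b)-U(m)}-\frac1{b-m}.
\]
If this expression were constant over all such $m$, then $U$ would be linear-fractional near $b$. So there are $m_1$ and $m_2$ for which $\rho=D(\cdot,m_1)/D(\cdot,m_2)$ has $\rho'(b)\neq0$. Locally, $\rho$ is $C^{k+2}$ and $\rho\circ q$ is $C^{k+1}$. Hence $q$ is $C^{k+1}$ near $R(b)$, and then so is $g'$. This completes the induction, and shows that $q$, $g$ and $U$ are smooth.

\textbf{Step 4: Classification.} Let $G$ be a component of the nonempty open set $\{x:q'(R(x))>0\}$. On $G$, the density $r=R'$ is positive, and $r$ and $t$ are smooth. Fix $m\in G$ and let
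\[
f(x)=\int_m^x(y-m)r(y)\,dy.
\]
Then $\zeta=\operatorname{sign}(x-m)\sqrt{f(x)}$ is a smooth coordinate near $m$. For $a<m<b$, we have $m(a,b)=m$ if and only if $f(a)=f(b)$. So by (\ref{eq:star}), $t(x)D(x,m)$ is an even function of $\zeta$.

Its derivative at $m$ therefore vanishes, which gives $t'U'+tU''/2=0$. Thus $t\sqrt{U'}$ is constant on $G$. With $h=x-m$, it follows that $w_m/h$ is even in $\zeta$. So there are $c_1$ and $c_2$ such that
\[
1-w_m/h=c_1f+c_2f^2+O(h^6).
\]
Write $\sigma=\sigma_U$ and evaluate coefficients at $m$. By (\ref{eq:ode}) and the definition of $f$,
\begin{align*}
1-\frac{w_m}h&=\frac\sigma6h^2+\frac{\sigma'}{12}h^3+\frac{3\sigma''-\sigma^2}{120}h^4+\frac{2\sigma'''-3\sigma\sigma'}{360}h^5+O(h^6),\\
f&=\frac r2h^2+\frac{r'}3h^3+\frac{r''}8h^4+\frac{r'''}{30}h^5+O(h^6).
\end{align*}
The terms in $h^2$ and $h^3$ give $c_1=\sigma/(3r)$ and $\sigma'=4\sigma r'/(3r)$. So on $G$ we have $\sigma=\kappa/Q^2$, where $Q=r^{-2/3}$ and $\kappa$ is constant. Also $\kappa\ne0$, because $U$ is not linear-fractional on $G$.

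Eliminating $c_2$ from the terms in $h^4$ and $h^5$ gives
\[
\frac{2\sigma'''}\sigma=\frac{4r'''}r+\frac{9\sigma'\sigma''}{\sigma^2}-\frac{15\sigma'r''}{\sigma r}.
\]
Substitute $r=Q^{-3/2}$ and $\sigma=\kappa Q^{-2}$, and write $Q_i=Q^{(i)}/Q$. The equation becomes
\[
-4Q_3+36Q_1Q_2-48Q_1^3=-6Q_3+36Q_1Q_2-48Q_1^3.
\]
So $Q'''=0$ on $G$. Finally, suppose that $G$ has an endpoint in $(0,1)$. There $Q=(q'\circ R)^{2/3}$ tends to zero, so $\sigma$ is unbounded. This contradicts the smoothness of $U$ and $U'>0$. Hence $G=(0,1)$.
\end{proof}

We now prove the theorem. By Theorem \ref{th:1}, (i) implies (iii). It also implies (ii), by way of the linear problem in which $T$ and $\hat S$ replace $R$ and $S$. For the converse, assume that (ii) holds for all sender priors with at most four support points, or that (iii) does. The total mass of $S$ is irrelevant, so we do not normalize it.

\textbf{Part A: Four-way indifference.} Fix $0\le a<c<d<1$ and $x\in(a,c)\cup(d,1)$. Let $S$ put masses $s_1$, $1$, $s_3$ and $\e\ge0$ on $a$, $c$, $d$ and $x$, respectively. Let $C_0=\{0,a,1\}$, and let $C_c$, $C_d$ and $C_{cd}$ add the indicated cutoffs to $C_0$. Denote their values by $W_0$, $W_c$, $W_d$ and $W_{cd}$. At $\e=0$,
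\[
W_d-W_c=\lambda_1s_1+\lambda_3s_3-\Delta,\qquad W_{cd}-W_0=-\lambda_1's_1+\lambda_3's_3+\Delta',
\]
where
\begin{align*}
\lambda_1&=u(a,m(a,d))-u(a,m(a,c)), & \lambda_1'&=u(a,m(a,1))-u(a,m(a,c)),\\
\lambda_3&=u(d,m(d,1))-u(d,m(c,1)), & \lambda_3'&=u(d,m(d,1))-u(d,m(a,1)),\\
\Delta&=u(c,m(c,1))-u(c,m(a,d)), & \Delta'&=u(c,m(c,d))-u(c,m(a,1)).
\end{align*}
Monotonicity gives $\lambda_i'>\lambda_i>0$ and $|\Delta'|<\Delta$. So the linear system
\begin{equation}\label{eq:tie}
W_c=W_d,\qquad W_0=W_{cd}
\end{equation}
in $(s_1,s_3)$ has positive determinant. By Cramer's rule, its solution is a positive multiple of $(\lambda_3'\Delta+\lambda_3\Delta',\,\lambda_1'\Delta-\lambda_1\Delta')$, and so is positive. The mass $\e$ changes only the constant terms. Hence (\ref{eq:tie}) has a positive solution $(s_1(\e),s_3(\e))$ for all small $\e\ge0$, continuous in $\e$.

For all masses close to $(s_1(0),1,s_3(0),0)$, rounding up to $F=\{a,c,d,1\}$ weakly improves every categorization. To see this, first round up to $F\cup\{x\}$, using Lemma \ref{lem:round}. There are finitely many possible results. At $\e=0$, those that contain $x$ are strictly improved by rounding up to $F$, because the price of the atom just below $x$ strictly rises. These strict inequalities persist for nearby masses. In particular, the best of our four categorizations is optimal.

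We claim that for small $\e\ge0$, all four values are equal at the solution of (\ref{eq:tie}).

Suppose that (ii) holds. By the proof of Theorem \ref{th:1}, every linear problem has the following property: if $C$ and $C'$ are optimal, so is any categorization between $C$ and $C\cup C'$. If $W_c>W_0$, this property fails for $C_c$ and $C_d$. If $W_c<W_0$, it fails for $C_0$ and $C_{cd}$.

Suppose instead that (iii) holds. Because the determinant is nonzero, we can perturb $(s_1,s_3)$ to break either tie in either direction. If $W_c>W_0$, arrange that $W_d>W_c>\max\{W_0,W_{cd}\}$. Every local change to $C_c$ rounds up to $C_0$, $C_c$ or $C_{cd}$. So $C_c$ is locally optimal but not optimal. If $W_c<W_0$, arrange that $W_{cd}>W_0>\max\{W_c,W_d\}$. Every local change to $C_0$ rounds up to $C_0$, $C_c$ or $C_d$. So $C_0$ is locally optimal but not optimal. This proves the claim.

\textbf{Part B: The product form.} Fix a small $\e>0$. By Part A, passing from the solution at $0$ to the solution at $\e$ changes all four values by the same amount.

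Let $x\in(a,c)$. The categorizations $C_c$ and $C_{cd}$ give the same price to $a$ and $x$, and different prices to $d$. So $s_3(\e)=s_3(0)$. It follows that
\[
\e\,u(x,\cdot)+[s_1(\e)-s_1(0)]\,u(a,\cdot)
\]
takes the same value at $m(a,c)$, $m(a,d)$ and $m(a,1)$. Write $\sim$ for equality up to a positive affine transformation. Varying $c$ and $d$ over $(x,1)$, we obtain
\begin{equation}\label{eq:simA}
u(x,\cdot)\sim u(a,\cdot)\ \text{ on }[m(a,x),m(a,1)],\qquad 0\le a<x<1.
\end{equation}

Now let $x\in(d,1)$. Comparing $C_d$ with $C_{cd}$ gives $s_1(\e)=s_1(0)$. As above, $u(x,\cdot)\sim u(d,\cdot)$ on the three prices $m(a,1)$, $m(c,1)$ and $m(d,1)$. Vary $a$ and $c$, and let $x\to1$. With $\mu=m(0,1)$, this gives $u(d,\cdot)\sim u(1,\cdot)$ on $[\mu,m(d,1)]$.

Combine this with (\ref{eq:simA}) at $a=0$. We get
\[
u(x,y)-u(x,\mu)=\begin{cases}\alpha_0(x)[u(0,y)-u(0,\mu)]&\text{if } x<1,\ m(0,x)\le y\le\mu,\\
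\alpha_1(x)[u(1,y)-u(1,\mu)]&\text{if } x>0,\ \mu\le y\le m(x,1),\end{cases}
\]
where $\alpha_0$ is positive and continuous on $[0,1)$, and $\alpha_1$ is positive and continuous on $(0,1]$.

Given $x\in(0,1)$, the interval in (\ref{eq:simA}) has $\mu$ in its interior for all small $a>0$. So $\alpha_1/\alpha_0$ takes the same value at $x$ as at all small $a>0$, and is therefore a constant $k$. Thus (\ref{eq:sep}) holds with $\beta=u(\cdot,\mu)$, with $\alpha$ equal to $\alpha_0$ on $[0,1)$ and to $\alpha_1/k$ on $(0,1]$, and with
\[
U(y)=\begin{cases}u(0,y)-u(0,\mu)&\text{if }y\le\mu,\\ k[u(1,y)-u(1,\mu)]&\text{if }y\ge\mu.\end{cases}
\]
This $U$ is continuous and strictly increasing on $[0,1]$.

\textbf{Part C: Construction of $T$.} Write $K_{ab}=U(m(a,b))$. For $0\le a<c<1$, define
\[
\theta(a,c)=\frac{K_{a1}-K_{ac}}{K_{c1}-K_{ac}}\in(0,1).
\]
Take $\e=0$ in Part A. Put $n_1=s_1\alpha(a)$, $n_2=\alpha(c)$, $n_3=s_3\alpha(d)$ and $n=n_1+n_2+n_3$. The equalities $W_c=W_0$, $W_{cd}=W_c$ and $W_d=W_0$ say that
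\[
\theta(a,c)=\frac{n_2+n_3}n,\qquad\theta(c,d)=\frac{n_3}{n_2+n_3},\qquad\theta(a,d)=\frac{n_3}n.
\]
So $\theta(a,d)=\theta(a,c)\theta(c,d)$. Let $\tau=\theta(0,\cdot)$. Then $\theta(a,b)=\tau(b)/\tau(a)$ for $0<a<b<1$. Hence $T=1-\tau$ is continuous and strictly increasing on $(0,1)$, and
\[
K_{ab}\,[T(b)-T(a)]=\tau(a)K_{a1}-\tau(b)K_{b1}.
\]
The right side is additive over adjacent intervals. Summing over finer and finer partitions of $[a,b]$ shows that the left side equals $\int_a^bU\,dT$. So (\ref{eq:mean}) holds, and Lemma \ref{lem:mean} applies.

It remains to check the endpoints. If $U$ is linear-fractional, it has no pole in $[0,1]$ because it is bounded, and [L] holds. Otherwise, the integrability of $Q^{-3/2}$ implies that $Q>0$ on $[0,1]$. Then $1/\sqrt{U'}$, which solves $w''+\kappa Q^{-2}w=0$, extends smoothly to $[0,1]$. It cannot vanish at an endpoint, because $U'$ is integrable. So [Q] holds. \qed

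\emph{Proof of Proposition \ref{pr:cs}.} Part (i) restates $H_C=\breve H$ for the two extreme categorizations. Its last sentence holds because $H'(T(x))$ is proportional to $\sqrt{U'}\,dS/dR$.

For part (ii), let $\tilde T$ be the tilted prior under $\tilde U$. The density $\rho=d\tilde T/dT$ is positive and nondecreasing. Let $c$ be an interior contact point under $\tilde U$. The envelope is nondecreasing because $S$ is a prior. So there is $\lambda\ge0$ such that, for all $x$,
\[
\hat S(x)-\hat S(c)\ge\lambda[\tilde T(x)-\tilde T(c)]\ge\lambda\rho(c)[T(x)-T(c)].
\]
Thus $c$ is a contact point under $U$. \qed

\emph{Proof of Theorem \ref{th:3}.} Let $v(a,b)=S([a,b))K_{ab}$ be the value of pooling $[a,b)$, and let $V(a,b)$ be the optimal value on $[a,b)$.

Take $a<c<d<b$, and let $s_1$, $s_2$ and $s_3$ be the masses of $[a,c)$, $[c,d)$ and $[d,b)$. Merging the first two, and merging the last two, are weakly profitable if and only if, respectively,
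\begin{equation}\label{eq:merge}
s_1\ge s_2\frac{K_{cd}-K_{ad}}{K_{ad}-K_{ac}}\qquad\text{and}\qquad s_3\le s_2\frac{K_{cb}-K_{cd}}{K_{db}-K_{cb}}.
\end{equation}
Consider $Z=v(a,b)+v(c,d)-v(a,d)-v(c,b)$. It is increasing in $s_1$ and decreasing in $s_3$. When both parts of (\ref{eq:merge}) are equalities, $Z$ is the gain from merging all three intervals, and equals
\[
s_2\left[\frac{K_{cd}-K_{ac}}{K_{ad}-K_{ac}}(K_{ab}-K_{ad})-\frac{K_{cb}-K_{cd}}{K_{db}-K_{cb}}(K_{db}-K_{ab})\right].
\]
The bracket is nonnegative exactly when (\ref{eq:coh}) holds.

Assume cohesion. Then (\ref{eq:merge}) implies $Z\ge0$. We claim that
\begin{equation}\label{eq:super}
V(a,d)+V(c,b)\le V(a,b)+V(c,d)\qquad\text{for }a\le c<d\le b.
\end{equation}
Let $C$ be optimal on $[a,d)$ and $C'$ on $[c,b)$. If they share a cutoff, exchange their parts above that cutoff. This produces categorizations of $[a,b)$ and $[c,d)$ with the same total value.

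If they share none, then $c$ is interior to a pool $[a',d')$ of $C$, and $d'$ is interior to a pool $[c',b')$ of $C'$. So $a'<c'<d'<b'$. By optimality, neither pool gains from a split, and so (\ref{eq:merge}) holds for these four points. Consider
\[
(C\cap[a,a'])\cup(C'\cap[b',b])\qquad\text{and}\qquad(C'\cap[c,c'])\cup(C\cap[d',d]).
\]
These categorize $[a,b)$ and $[c,d)$. Their total value exceeds that of $C$ and $C'$ by the quantity $Z\ge0$ for $a',c',d',b'$. This proves (\ref{eq:super}).

For $a<x<b$, the cost of imposing the cutoff $x$ on $[a,b)$ is
\[
\Gamma(x;a,b)=V(a,b)-V(a,x)-V(x,b)\ge0.
\]
By (\ref{eq:super}), this cost weakly rises as $[a,b)$ expands on either side. It is strictly positive if $[a,b)$ is self-pooling. In that case $\Gamma(x;0,1)>0$, so no optimal categorization contains $x$.

For (i), let $C^*$ be the union of all optimal categorizations. It is closed by Lemma \ref{lem:round}. Take points $0<x_1<\dots<x_k<x_{k+1}=1$ in $C^*$. For each $j\le k$,
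\[
\Gamma(x_j;0,x_{j+1})\le\Gamma(x_j;0,1)=0.
\]
So some optimal categorization contains all these points. Letting them become dense in $C^*$, we see that $C^*$ is a limit of optimal categorizations, and hence is optimal. Each of its pools is self-pooling, since otherwise some optimal categorization would have a cutoff outside $C^*$. This proves (i).

For (ii), Lemma \ref{lem:round} shows that the initial cutoffs contain an optimal categorization. The proof of (\ref{eq:super}) is unchanged when cutoffs are restricted to the current finite set. Take a profitable run with the fewest pools. No proper subrun is profitable, so pooling is the unique restricted optimum on that run. No restricted optimum on $[0,1]$ can then use its inner cutoffs. So after each merger, the cutoffs still contain an optimal categorization. When the procedure stops, no deletion of cutoffs raises the value, and the current categorization is optimal.

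Conversely, suppose that (\ref{eq:coh}) fails at $a<c<d<b$. Put positive masses $s_1$, $s_2$ and $s_3$ on $a$, $c$ and $d$, with equality in (\ref{eq:merge}). Then raise $s_1$ and lower $s_3$ slightly. Both pairwise mergers are now strictly profitable, and the triple merger is strictly unprofitable.

The interval $[a,d)$ is self-pooling. Indeed, a categorization of it with a cutoff in $(a,c]$ rounds up to $\{a,c,d\}$, and one whose inner cutoffs all lie in $(c,d)$ lowers the price of both atoms. Likewise $[c,b)$ is self-pooling. If $b<1$, add a large mass at $b$. After normalizing $S$ and rounding, some optimal categorization contains $a$ and $b$. It does not pool $[a,b)$, so it has a cutoff in $(a,d)$ or in $(c,b)$. \qed

\emph{Proof of Proposition \ref{pr:coh}.} By (\ref{eq:liou}), $\sigma_{U\circ\xi^{-1}}\circ\xi=Q^2\sigma_U+\kappa_Q$. Using (\ref{eq:mid}), we may therefore change variables to $\xi$ and assume that $m(a,b)=(a+b)/2$. We must show that cohesion holds if and only if $\sigma=\sigma_U$ is nondecreasing.

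Fix $a<c<d<b$. Let $e_1=m(a,c)$ and $e_2=m(d,b)$. For $x$ between them, let $x^*=e_1+e_2-x$ and
\[
\phi(x)=\log\frac{U(x)-U(e_1)}{U(e_2)-U(x)}.
\]
Rearranging (\ref{eq:coh}) gives the equivalent inequality
\begin{equation}\label{eq:phi}
\phi(m(c,d))+\phi(m(a,b))\ge\phi(m(a,d))+\phi(m(c,b)).
\end{equation}
Each side has the form $\phi(x)+\phi(x^*)$, and the pair on the left is strictly closer to the midpoint. So (\ref{eq:phi}) holds if $\phi'(x)\le\phi'(x^*)$ whenever $x>x^*$.

For Lipschitz $f$ vanishing at $e_1$ and $e_2$, let $J(f)=\int_{e_1}^{e_2}[(f')^2-\sigma f^2]$. Write $f=\eta(U)/\sqrt{U'}$. Integration by parts gives $J(f)=\int_{U(e_1)}^{U(e_2)}(\eta')^2$. Subject to $f(x)=1$, this is uniquely minimized by a tent function $\eta$ with its peak at $U(x)$. The minimum is
\[
\frac{U'(x)}{U(x)-U(e_1)}+\frac{U'(x)}{U(e_2)-U(x)}=\phi'(x).
\]

Suppose that $\sigma$ is nondecreasing and $x>x^*$. Let $f\ge0$ be the minimizer for $x^*$. Define $\tilde f$ by assigning, for each pair $z\ge z^*$, the larger of $f(z)$ and $f(z^*)$ to $z$ and the smaller to $z^*$. This preserves $\int(f')^2$ and weakly raises $\int\sigma f^2$. Also $\tilde f(x)\ge1$. Hence
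\[
\phi'(x)\le J(\tilde f)/\tilde f(x)^2\le J(f)=\phi'(x^*),
\]
which proves cohesion.

If $\sigma$ is strictly increasing on $[e_1,e_2]$, the inequality is strict. Equality would require $\tilde f=f$, and $f$ would have to be a multiple of the minimizer for $x$. That is impossible, because their kinks are at different points. Now suppose that $\sigma$ is not nondecreasing. Being $C^1$, it is strictly decreasing on some interval. For $a,c,d,b$ in that interval, the mirror image of this argument strictly reverses (\ref{eq:phi}). \qed

\emph{Proof of Proposition \ref{pr:univ}.} Choose the $x_i$ so that the means $m(x_i,x_j)$, $i<j$, are distinct. This can be done one point at a time, because strict monotonicity of $m$ excludes only finitely many choices at each step. Let $T$ be the tilted prior for $U_0$, and put mass $T(x_{i+1})-T(x_i)$ on $x_i$ for each $i<n$. Choose $P$ with
\[
P(m(x_i,x_j))=\frac{\gamma_{ij}}{T(x_j)-T(x_i)}.
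\]
For small $\e$, $U$ is strictly increasing. By Lemma \ref{lem:round}, some optimal categorization uses only the $x_i$. By Observation \ref{obs:1}, the pool $[x_i,x_j)$ has value $\int_{x_i}^{x_j}U_0\,dT+\e\gamma_{ij}$. Now sum over pools. \qed

\emph{Proof of Proposition \ref{pr:approx}.} Equations (\ref{eq:ode}) and (\ref{eq:gap}) do not require admissibility. By (\ref{eq:ode}),
\[
w_m(x)=x-m-\int_m^x(x-y)\sigma_U(y)w_m(y)\,dy.
\]
Iterate this equation. With $h=x-m$ and $\delta=\sinh(\omega)/\omega-1$, we get
\[
|w_m(x)-h|\le\sum_{k\ge1}\frac{\omega^{2k}|h|^{2k+1}}{(2k+1)!}\le\delta|h|^3.
\]
For any distribution on $[0,1]$ with mean $m$, convexity gives
\[
\E|h|^3\le(1-m)m^3+m(1-m)^3\le1/8.
\]
So (\ref{eq:gap}) is at most $\delta\max U'/8$ in absolute value on every pool. Replace $U(m(a,b))$ on each pool by $\E_T[U\mid a\le x<b]$. This changes the value of any categorization by at most that amount. The new objective has the form (\ref{eq:val}), so the contact points maximize it. Their loss in the original problem is therefore at most $\delta\max U'/4$. \qed

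\section*{References}
{\small\setlength{\parindent}{0pt}

Augias, V. (2026), ``Ironing without Concavity,'' arXiv:2612.15823.

Ayer, M., H. Brunk, G. Ewing, W. Reid and E. Silverman (1955), ``An Empirical Distribution Function for Sampling with Incomplete Information,'' \emph{Annals of Mathematical Statistics} \textbf{26}, 641--647.

Baernstein, A. and B. Taylor (1976), ``Spherical Rearrangements, Subharmonic Functions, and $*$-Functions in $n$-Space,'' \emph{Duke Mathematical Journal} \textbf{43}, 245--268.

Bergemann, D., T. Heumann and S. Morris (2026), ``Information Design and Mechanism Design: An Integrated Framework,'' arXiv:2601.17267.

Dworczak, P. and G. Martini (2019), ``The Simple Economics of Optimal Persuasion,'' \emph{Journal of Political Economy} \textbf{127}, 1993--2048.

Kiss, T. and Zs. P\'ales (2019), ``On a Functional Equation Related to Two-Variable Cauchy Means,'' \emph{Mathematical Inequalities and Applications} \textbf{22}, 1099--1122.

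Kleiner, A., B. Moldovanu and P. Strack (2021), ``Extreme Points and Majorization: Economic Applications,'' \emph{Econometrica} \textbf{89}, 1557--1593.

Kolotilin, A., H. Li and A. Zapechelnyuk (2024), ``On Monotone Persuasion,'' arXiv:2412.14400.

Kolotilin, A., T. Mylovanov and A. Zapechelnyuk (2022), ``Censorship as Optimal Persuasion,'' \emph{Theoretical Economics} \textbf{17}, 561--585.

Losonczi, L. (2003), ``Equality of Two Variable Cauchy Mean Values,'' \emph{Aequationes Mathematicae} \textbf{65}, 61--81.

Losonczi, L., Zs. P\'ales and A. Zakaria (2021), ``On the Equality of Two-Variable General Functional Means,'' \emph{Aequationes Mathematicae} \textbf{95}, 1011--1036.

Lovas, R., Zs. P\'ales and A. Zakaria (2019), ``Characterization of the Equality of Cauchy Means to Quasiarithmetic Means,'' arXiv:1907.09186.

Mensch, J. (2021), ``Monotone Persuasion,'' \emph{Games and Economic Behavior} \textbf{130}, 521--542.

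Myerson, R. (1981), ``Optimal Auction Design,'' \emph{Mathematics of Operations Research} \textbf{6}, 58--73.

Onuchic, P. and D. Ray (2023), ``Conveying Value via Categories,'' \emph{Theoretical Economics} \textbf{18}, 1407--1439; arXiv:2103.12804.

Rayo, L. (2013), ``Monopolistic Signal Provision,'' \emph{The B.E. Journal of Theoretical Economics} \textbf{13}, 27--58.

Toikka, J. (2011), ``Ironing without Control,'' \emph{Journal of Economic Theory} \textbf{146}, 2510--2526.
}

\end{document}
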